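\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Jj}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of planarity for limit spaces]{A short proof that Katsura-Exel-Pardo limit spaces and Putnam's binary factors are planar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hume and Whittaker states that the limit space of a regular Katsura-Exel-Pardo action embeds in the plane whenever the second defining matrix has entries in $\{0,1\}$. We give a short, self-contained proof. The paths along which a carry is never stopped are sent to a nowhere dense family of concentric circles. The remaining paths are sent, recursively, into disjoint discs chosen in the gaps, so no separation estimates are needed. The argument applies directly to Putnam's binary factors, and also identifies them as limit spaces.
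\end{abstract}

\maketitle

\section{Introduction}

Nekrashevych's limit space \cite{Nek} turns a self-similar group into a topological space, by gluing together infinite words that the group carries to one another. For the binary odometer this gluing is the ambiguity in binary expansion, and the result is a circle. The construction extends to groupoids acting on graphs \cite{BBGHSW}, and in particular to the actions that Exel and Pardo \cite{EP} extracted from Katsura's pairs of integer matrices $A$, $B$ \cite{Kat1}.

Putnam \cite{Put} used binary expansion to build factors of shifts of finite type whose components are points and circles. He embedded these spaces in $\RR^3$ and asked which of them embed in the plane \cite[Question~7.10]{Put}. Hume and Whittaker answered that they all do, as a consequence of their embedding theorem \cite[Theorem~7.1]{HW}: the limit space of a regular Katsura-Exel-Pardo action with $B\in M_N(\{0,1\})$ admits a continuous injection into $\CC$.

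Their proof, the only one we know, defines the embedding by a series over the maximal intervals of a path on which $B$ is constant. Injectivity is then established through four lemmas that compare the lengths, radii and angles of these intervals \cite[Lemmas~7.5--7.8]{HW}. To reach Putnam's spaces, they identify them with limit spaces and pass to an out-split graph.

We prove the embedding theorem in full, in Theorem~\ref{thm:main}, without making these comparisons. The limit space consists of a nowhere dense family of circles together with countably many small clopen pieces, each a copy of part of the whole space. The exact position of a piece does not matter, provided it is near the right point and misses everything else. So we choose discs for the pieces one at a time. Injectivity holds because the discs are disjoint, and continuity comes from the contraction mapping theorem. The price is that the embedding depends on choices instead of being given by a closed formula. By allowing parallel edges in the defining data, we also treat Putnam's spaces with no out-splitting.

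Several ingredients are taken from earlier work. The angle function $\theta$, and the recursion on the first edge that stops a carry, come from Putnam \cite[Sections~3 and~7]{Put}. The mixed radix form of $\theta$, the use of the radius to record the underlying path, and the resulting picture of nested circles are those of \cite{HW}. Proposition~\ref{prp:ae} is a form of the description of asymptotic equivalence in \cite[Section~6]{HW}, and we prove it from the definitions. Graphs with two integer weights appear in \cite{Kat2}. The fixed point argument is standard for iterated function systems \cite{Hut}, here with a condensation set as in \cite{BD}. What we add is Lemma~\ref{lem:discs}, which replaces the separation estimates, and a choice of cutting edges that avoids a discontinuity in the formula of \cite{HW} (see Example~\ref{exm:reset}). All references to \cite{HW} are to the arXiv text.

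Section~\ref{sec:background} fixes the definitions, and Section~\ref{sec:ae} computes the asymptotic equivalence relation. The embedding is constructed in Section~\ref{sec:embedding}, and Section~\ref{sec:Putnam} applies it to binary factors.

\section{Katsura-Exel-Pardo actions and their limit spaces}\label{sec:background}

This section contains all the background that we use. Our conventions agree with \cite{HW}.

\subsection{Graphs and paths}
Let $E=(E^0,E^1,r,s)$ be a finite directed graph. In a path, an edge $e$ may stand immediately to the left of $f$ when $s(e)=r(f)$. We write $E^n$ for the paths of length $n$, $E^*$ for all finite paths (including vertices), and $vE^*$ for those with range $v$. The left-infinite paths $\mu=\ldots\mu_{-2}\mu_{-1}$ form a compact metrisable space $E^{-\infty}$. For $w\in E^*$, the paths ending in $w$ form a clopen subset $Z(w]$. We index finite paths from the right as well, and put $\mu_{[n]}=\mu_{-n}\ldots\mu_{-1}$.

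Given a subgraph $F$ with $F^0=E^0$, let $W_F$ be the set of finite paths in $E$ that either have length zero or have their leftmost edge outside $F$.

\subsection{The actions}
A \emph{weighted graph} is a finite directed graph $\Gamma$ with functions $A:\Gamma^1\to\{1,2,\ldots\}$ and $B:\Gamma^1\to\{0,1\}$. Let $E$ be the graph obtained by replacing each $h\in\Gamma^1$ with parallel edges $(h,m)$, $0\le m<A(h)$. For $e=(h,m)$ write $\bar e=h$, $\#e=m$, $A_e=A(h)$ and $B_e=B(h)$. A path $\mu$ in $E$ lies over a path $\bar\mu$ in $\Gamma$. For $u\in E^*$, let $A_u$ be the product of $A_e$ over the edges of $u$.

For each vertex $v$, the integers act on $vE^*$ by permutations $a_v^k$, defined recursively by
\begin{equation}\label{eq:action}
\begin{gathered}
a^k\cdot(h,m)\nu=(h,\hat m)(a^{\hat k}\cdot\nu),\\
\text{where}\quad kB(h)+m=\hat kA(h)+\hat m\quad\text{and}\quad 0\le\hat m<A(h).
\end{gathered}
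\end{equation}
Here and below we omit the subscript when it is the range of the path being acted on. These permutations form a groupoid $G$, which acts faithfully by definition. Note that $a^k\cdot u$ and $u$ lie over the same path of $\Gamma$. The \emph{restriction} $g|_u\in G$ is defined by $g\cdot(u\nu)=(g\cdot u)(g|_u\cdot\nu)$. The action $(G,E)$ is \emph{regular} if each $g\in G$ admits a $K$ such that $g|_u$ is an identity whenever $g\cdot u=u$ and $|u|\ge K$.

Suppose $A\in M_N(\NN)$ and $B\in M_N(\{0,1\})$ are matrices with $B_{ij}=0$ whenever $A_{ij}=0$. Let $\Gamma$ have vertices $1,\ldots,N$ and, for each $A_{ij}\neq0$, one edge with range $i$, source $j$ and weights $A_{ij}$, $B_{ij}$. Then $(G,E)$ is exactly the \emph{Katsura-Exel-Pardo action} $(G_B,E_A)$, whose edges are denoted $e_{i,j,m}$.

\subsection{Limit spaces}
Paths $\mu,\nu\in E^{-\infty}$ are \emph{asymptotically equivalent}, written $\mu\sim_{ae}\nu$, if $g_n\cdot\mu_{[n]}=\nu_{[n]}$ for all $n\ge1$, where the $g_n$ lie in a finite subset of $G$. Equivalently, there is a bounded sequence of integers $(k_n)$ with
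\begin{equation}\label{eq:ae}
a^{k_n}\cdot\mu_{[n]}=\nu_{[n]}\quad\text{for all }n\ge1.
\end{equation}
The \emph{limit space} is the quotient $\Jj_{G,E}=E^{-\infty}/{\sim_{ae}}$.

\section{Resets and asymptotic equivalence}\label{sec:ae}

We now show that asymptotic equivalence is the ambiguity in a mixed radix expansion. Fix a weighted graph, with action $(G,E)$.

Call an edge $e$ a \emph{reset} if $B_e=0$, or if $A_e=1$ and $a_{s(e)}$ is the identity. This depends only on $\bar e$. Let $F$ be the subgraph of $E$ obtained by deleting the resets. By \eqref{eq:action}, every $a^k$ fixes every path whose leftmost edge is a reset. Hence
\begin{equation}\label{eq:reset}
a^k\cdot(uw)=(a^k\cdot u)w\quad\text{for }u\in E^*\text{ and }w\in W_F\text{ with }s(u)=r(w).
\end{equation}

For a finite or left-infinite path $\mu$ in $E$, define
\[
\theta(\mu)=\sum_{j\ge1,\ \mu_{[j]}\in F^j}\frac{\#\mu_{-j}}{A_{\mu_{[j]}}},
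\]
so that the sum stops at the rightmost reset. The $j$th term is at most $1/A_{\mu_{[j-1]}}-1/A_{\mu_{[j]}}$, and telescoping gives
\begin{equation}\label{eq:tail}
0\le\theta(\mu)-\theta(\mu_{[n]})\le 1/A_{\mu_{[n]}}\quad\text{whenever }\mu_{[n]}\in F^n.
\end{equation}
For $u\in F^n$, the number $A_u\theta(u)$ is the integer in $[0,A_u)$ with mixed radix digits $\#u_{-n},\ldots,\#u_{-1}$, the least significant being on the left. Since $B=1$ on $F$, the rule \eqref{eq:action} adds $k$ to this integer, with carries, modulo $A_u$. So for $u,u'\in F^n$ lying over the same path of $\Gamma$,
\begin{equation}\label{eq:odometer}
a^k\cdot u=u'\iff\theta(u')-\theta(u)\in k/A_u+\ZZ.
\end{equation}

\begin{lem}\label{lem:growth}
The action $(G,E)$ is regular if and only if there is $K\ge1$ such that $A_u\ge2^{\lfloor|u|/K\rfloor}$ for all $u\in F^*$.
\end{lem}

\begin{proof}
Assume regularity, and choose one $K\ge1$ that works for all of the finitely many $a_v$. If $u\in F^K$ had $A_u=1$, then $a_{r(u)}$ would fix $u$ with restriction $a_{s(u)}$. This restriction would be an identity, making the last edge of $u$ a reset, which it is not. So $A_u\ge2$ for all $u\in F^K$, and the bound follows.

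Conversely, assume the bound and let $k\ne0$. By \eqref{eq:odometer}, $a^k$ fixes no $u\in F^*$ with $A_u>|k|$. So every sufficiently long path fixed by $a^k$ contains a reset, and the restriction to it is an identity by \eqref{eq:reset}.
\end{proof}

\begin{prp}\label{prp:ae}
Let $(G,E)$ be regular. Distinct paths $\mu,\nu\in E^{-\infty}$ are asymptotically equivalent if and only if $\mu=\mu'w$ and $\nu=\nu'w$, where $w\in W_F$ and $\mu',\nu'\in F^{-\infty}$ satisfy $\overline{\mu'}=\overline{\nu'}$ and $\theta(\nu')-\theta(\mu')\in\ZZ$.
\end{prp}

\begin{proof}
Suppose $\mu\sim_{ae}\nu$. Then $\bar\mu=\bar\nu$, so the two paths have their resets in the same positions. If $\mu_{-n}$ is a reset, then \eqref{eq:ae} and \eqref{eq:reset} give $\nu_{[n]}=\mu_{[n]}$. As $\mu\ne\nu$, there are only finitely many resets. Cutting just to the left of all of them gives $\mu=\mu'w$ and $\nu=\nu'w$ with $w\in W_F$, $\mu',\nu'\in F^{-\infty}$ and $\overline{\mu'}=\overline{\nu'}$.

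For any pair of this form, \eqref{eq:reset} shows that $\mu'w\sim_{ae}\nu'w$ if and only if $\mu'\sim_{ae}\nu'$. Put $A_n=A_{\mu'_{[n]}}=A_{\nu'_{[n]}}$. By \eqref{eq:odometer}, $\mu'\sim_{ae}\nu'$ means that there is a bounded sequence of integers $(k_n)$ with
\[
\theta(\nu'_{[n]})-\theta(\mu'_{[n]})\in k_n/A_n+\ZZ\quad\text{for all }n\ge1.
\]
If such a sequence exists, then $\theta(\nu')-\theta(\mu')\in\ZZ$, because $A_n\to\infty$ by Lemma~\ref{lem:growth}. Conversely, if $\theta(\nu')-\theta(\mu')=l\in\ZZ$, take $k_n=A_n\bigl(\theta(\nu'_{[n]})-\theta(\mu'_{[n]})-l\bigr)$. This is an integer, and $|k_n|\le1$ by \eqref{eq:tail}.
\end{proof}

\section{Planar embedding of limit spaces}\label{sec:embedding}

Our goal in this section is the following theorem, whose last sentence is \cite[Theorem~7.1]{HW}.

\begin{thm}\label{thm:main}
If the action $(G,E)$ of a weighted graph is regular, then $\Jj_{G,E}$ is homeomorphic to a compact subset of $\CC$. In particular, every regular Katsura-Exel-Pardo action $(G_B,E_A)$ with $B\in M_N(\{0,1\})$ admits a continuous injection $\Jj_{G_B,E_A}\to\CC$.
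\end{thm}

The geometric part of the proof makes no reference to the action.

\begin{lem}\label{lem:discs}
Let $E$ be a finite directed graph, $F$ a subgraph with $F^0=E^0$, and $z:E^{-\infty}\to\CC$ a continuous map with nowhere dense image. Then there is a continuous map $\zeta:E^{-\infty}\to\CC$ with the following property. Distinct paths $\mu,\nu$ satisfy $\zeta(\mu)=\zeta(\nu)$ if and only if $\mu=\mu'w$ and $\nu=\nu'w$, where $w\in W_F$ and $\mu',\nu'\in F^{-\infty}$ satisfy $z(\mu')=z(\nu')$.
\end{lem}

\begin{proof}
Call a finite path a \emph{block} if its leftmost edge is its only edge outside $F$. The elements of $W_F$ are the concatenations of zero or more blocks. The space $E^{-\infty}$ is the disjoint union of $F^{-\infty}$ and the clopen sets $Z(b]$, as $b$ runs over the blocks. We ignore any block with $Z(b]=\emptyset$.

\emph{The discs.} After scaling, the compact set $C=z(E^{-\infty})$ lies in the interior of the closed unit disc $D$. Enumerate the blocks, and for each pick a point $p_b\in z(Z(b])$. We choose, one at a time, pairwise disjoint closed discs $D_b\subseteq D\setminus C$ of positive radius, with every point of $D_b$ within $2^{-|b|}$ of $p_b$. This is always possible. The finitely many earlier discs are closed and miss $p_b\in C$, so they miss a neighbourhood of $p_b$, and every neighbourhood of $p_b$ contains a disc that misses the nowhere dense set $C$. Let $f_b$ be a similarity taking $D$ onto $D_b$. Its ratio is at most $1/2$.

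\emph{The map.} For a continuous $\phi:E^{-\infty}\to D$, define $T\phi:E^{-\infty}\to D$ by
\[
T\phi=z\ \text{ on }F^{-\infty},\qquad T\phi(\mu b)=f_b(\phi(\mu))\ \text{ for each block }b.
\]
On $Z(b]$ the function $T\phi$ is continuous and satisfies
\[
|T\phi-z|\le2^{-|b|}+\operatorname{diam}z(Z(b]).
\]
This bound tends to $0$ as $|b|\to\infty$, since $z$ is uniformly continuous. So $T\phi$ is the uniform limit of the continuous functions that equal $T\phi$ on the finitely many clopen sets $Z(b]$ with $|b|\le n$, and equal $z$ elsewhere. Thus $T$ maps the complete metric space $C(E^{-\infty},D)$ to itself. It shrinks uniform distances by a factor of at least $2$, so it has a fixed point $\zeta$:
\begin{equation}\label{eq:zeta}
\zeta=z\ \text{ on }F^{-\infty},\qquad\zeta(\mu b)=f_b(\zeta(\mu))\ \text{ for each block }b.
\end{equation}

\emph{The fibres.} Applying \eqref{eq:zeta} to the blocks of $w$ gives the ``if'' direction. For the converse, let $\zeta(\mu)=\zeta(\nu)$. We have $\zeta(F^{-\infty})\subseteq C$ and $\zeta(Z(b])\subseteq D_b$, and the sets $C$ and $D_b$ are pairwise disjoint. So either $\mu,\nu\in F^{-\infty}$ and $z(\mu)=z(\nu)$, or $\mu$ and $\nu$ end in the same block $b$. In the second case, since $f_b$ is injective, deleting $b$ leaves two paths that again have the same image under $\zeta$. If $\mu\ne\nu$, only finitely many common blocks can be deleted, so we arrive at the first case.
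\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ and $\theta$ be as in Section~\ref{sec:ae}. Choose a bijection $\ell:\Gamma^1\to\{1,\ldots,L\}$, and for $\mu\in E^{-\infty}$ put
\[
\rho(\mu)=\sum_{j\ge1}\frac{\ell(\bar\mu_{-j})}{(L+2)^j},\qquad z(\mu)=\rho(\mu)e^{2\pi i\theta(\mu)}.
\]
This base $L+2$ expansion avoids the digits $0$ and $L+1$. Hence the continuous function $\rho$ is positive, its value determines $\bar\mu$, and its compact image misses the dense set of terminating expansions. So the image of $z$ is nowhere dense, and
\[
z(\mu)=z(\nu)\iff\bar\mu=\bar\nu\ \text{ and }\ \theta(\nu)-\theta(\mu)\in\ZZ.
\]
To see that $\theta$, and therefore $z$, is continuous, suppose $\mu_{[n]}=\nu_{[n]}$. If this path contains a reset, then $\theta(\mu)=\theta(\nu)$. Otherwise $|\theta(\mu)-\theta(\nu)|\le2^{-\lfloor n/K\rfloor}$, by \eqref{eq:tail} and Lemma~\ref{lem:growth}.

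Lemma~\ref{lem:discs} now provides a continuous map $\zeta:E^{-\infty}\to\CC$, and by Proposition~\ref{prp:ae} its fibres are exactly the asymptotic equivalence classes. So $\zeta$ descends to a continuous injection $\Jj_{G,E}\to\CC$. Since $\Jj_{G,E}$ is compact, this is a homeomorphism onto its image.
\end{proof}

The next example, which is not needed for any proof, explains why some edges with $B_e=1$ are counted as resets.

\begin{exm}\label{exm:reset}
Let
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}\quad\text{and}\quad B=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Then $a_2$ is the identity and the edges of $F$ are the two loops at vertex $1$, so the action is regular by Lemma~\ref{lem:growth}. The paths
\[
\mu^{(n)}=\ldots e_{1,1,0}\,e_{1,1,0}\,e_{1,1,1}\,e_{1,2,0}\,(e_{2,2,0})^n
\]
converge to $\mu=\ldots e_{2,2,0}\,e_{2,2,0}$, and all of their edges have $B_e=1$. If the sum defining $\theta$ stopped only at edges with $B_e=0$, it would equal $1/2$ at every $\mu^{(n)}$ and $0$ at $\mu$. That sum is the angle $\theta^1$ used in \cite[Section~7]{HW}. The radii used there converge to a positive limit along this sequence, so the resulting map is discontinuous at $\mu$. The discontinuity disappears if $B$ is first set to $0$ on all resets, which does not change the action, and it does not arise for Putnam's spaces.
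\end{exm}

\section{Putnam's binary factors}\label{sec:Putnam}

We finish by recovering \cite[Theorem~4.3 and Corollary~7.2]{HW}, and with them the answer to Putnam's question.

An \emph{embedding pair} $\xi$ consists of injective homomorphisms $\xi^0,\xi^1:H\to E$ of finite directed graphs that agree on vertices and satisfy $\xi^0(H^1)\cap\xi^1(H^1)=\emptyset$. Let $F$ be the subgraph with vertices $E^0$ and edges $\xi^0(H^1)\cup\xi^1(H^1)$. Putnam's relation $\sim_\xi$ on $E^{-\infty}$, as formulated in \cite[Section~4.1]{HW}, identifies two distinct paths exactly when they are
\begin{enumerate}
\item $\xi^0(y)\,w$ and $\xi^1(y)\,w$, with $y\in H^{-\infty}$ and $w\in W_F$; or
\item $\xi^0(y)\,\xi^1(h)\,p$ and $\xi^1(y)\,\xi^0(h)\,p$, with $h\in H^1$, $yh\in H^{-\infty}$ and $p\in E^*$.
\end{enumerate}
The \emph{binary factor} is $\Jj_\xi=E^{-\infty}/{\sim_\xi}$, with the map induced by the shift.

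Form $\Gamma$ from $E$ by merging each pair of parallel edges $\xi^0(h),\xi^1(h)$ into one edge with $A=2$ and $B=1$, and giving every other edge the weights $A=1$ and $B=0$. Setting $\#\xi^i(h)=i$ identifies $E$ with the graph built from $\Gamma$ in Section~\ref{sec:background}. The action \eqref{eq:action} is then the action $(G_\xi,E)$ of \cite[Section~4.2]{HW}.

\begin{thm}
For every embedding pair $\xi$, the action $(G_\xi,E)$ is regular and the relations $\sim_\xi$ and $\sim_{ae}$ are equal. Consequently $\Jj_\xi=\Jj_{G_\xi,E}$, with the same shift map, and $\Jj_\xi$ embeds in the plane.
\end{thm}

\begin{proof}
The resets are precisely the edges outside $F$, and $A_u=2^{|u|}$ for $u\in F^*$. So the action is regular by Lemma~\ref{lem:growth}.

Two paths in $F^{-\infty}$ lie over the same path of $\Gamma$ exactly when they come from a single path in $H$ by two choices of binary digits, and $\theta$ is the real number with these digits, read from right to left. Distinct digit strings give the same number modulo $\ZZ$ exactly when they are $\ldots000$ and $\ldots111$, or $\ldots0001x$ and $\ldots1110x$ for a finite word $x$. In Proposition~\ref{prp:ae}, the first alternative produces the pairs in (1). The second produces the pairs in (2), since every $p\in E^*$ factors as $uw$ with $u\in F^*$ and $w\in W_F$. Thus ${\sim_\xi}={\sim_{ae}}$, and Theorem~\ref{thm:main} supplies the embedding.
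\end{proof}

\end{document}
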